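\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\core}{core}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}

\begin{document}
\sloppy

\title[The dimension of infinitely transitive models]{Cancellations and the dimension of infinitely transitive models}
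\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bogomolov, Karzhemanov and Kuyumzhiyan, a function field of transcendence degree $n$ with $n$ independent cancellations acquires an infinitely transitive model once $n$ variables are adjoined. We prove that two variables suffice for every $n$, that three suffice when the corresponding fibrations have no sections, and that at least one is needed in general. We also bound the order of the unramified Brauer group of an infinitely transitive variety in terms of its dimension. Consequently, no fixed number of variables suffices for all unirational threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how many variables must be adjoined to a function field before it has a model with a highly transitive automorphism group. For a variety $V$ over $\kk$, write $\SAut(V)$ for the group generated by all regular actions of the additive group $\Ga$ on $V$.

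\begin{df}[cf. \cite{AFKKZ,BKK}]
A variety $V$ of dimension at least $2$ is \emph{infinitely transitive} if, for every $m$, the group $\SAut(V)$ is transitive on ordered $m$-tuples of distinct points of $V$.
\end{df}

By Rosenlicht's cross-section theorem, a variety with a non-trivial $\Ga$-action contains an open subset $Y\times\Af^1$ on which the action is by translations. This leads to a birational notion.

\begin{df}
A \emph{cancellation} of a function field $K$ is a subfield $F\supseteq\kk$ such that $K=F(x)$ with $x$ transcendental over $F$. The intersection of all cancellations is denoted by $\core(K)$; it equals $K$ if there are none. We say that $K$ has \emph{enough cancellations} if $\core(K)=\kk$.
\end{df}

\begin{ex}\label{ex:basic}
(a) If $\SAut(V)$ has a dense orbit, then $\kk(V)$ has enough cancellations. Indeed, every element of the core is invariant under all $\Ga$-actions.

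(b) Let $X$ have dimension $n$, and let $\pi_i:X\to Y_i$, $1\le i\le n$, be $\PP^1$-fibrations with rational sections. Suppose that the tangent lines to their fibers span the tangent space at a general point. A function lying in every $\kk(Y_i)$ has zero differential, so $\kk(X)$ has enough cancellations.
\end{ex}

The main result of Bogomolov, Karzhemanov and Kuyumzhiyan \cite[Theorems 2.1 and 2.2]{BKK} says that in case (b) the field $\kk(X)(y_1,\dots,y_n)$ has an infinitely transitive model.\footnote{The independence of the cancellations in \cite[Theorem 2.1]{BKK} must be read in the sense of (b), which is the hypothesis of \cite[Theorem 2.2]{BKK}. Algebraic independence of the generators alone is too weak: $\kk(C)(x)=\kk(C)(ax)$ for any curve $C$ and any non-constant $a\in\kk(C)$.} It was offered as evidence for the following statement.

\begin{conj}[{\cite[Conjecture 1.4]{BKK}}]\label{conj}
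If $X$ is unirational, then $\kk(X)(y_1,\dots,y_m)$ has an infinitely transitive model for some $m$.
\end{conj}

We prove three things.
\begin{itemize}
\item If $K$ has enough cancellations, then $K(y_1,y_2)$ has an infinitely transitive model, whatever the transcendence degree of $K$ (Theorem~\ref{thm:two}). If the sections are dropped from (b), three variables suffice (Corollary~\ref{cor:three}).
\item Under hypothesis (b), the field $\kk(X)$ itself need not have an infinitely transitive model (Proposition~\ref{prop:AM}).
\item Infinitely transitive varieties of a given dimension have unramified Brauer groups of bounded order (Theorem~\ref{thm:brauer}). As a result, for every $N$ there is a unirational threefold which is not stably birational to any infinitely transitive variety of dimension $\le N$ (Proposition~\ref{prop:Xr}).
\end{itemize}

So the best uniform number of variables in the theorem of \cite{BKK} is $1$ or $2$. We do not determine which. Likewise, Conjecture~\ref{conj} is false if $m$ is required to depend only on $\dim X$, but we do not decide it when $m$ may depend on $X$.

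\begin{oss}
The models in \cite{BKK} and \cite{APS} are torsors under tori, whose rank grows with the dimension or with the Picard number. We use a single affine plane bundle instead, in the spirit of Jouanolou's device. The passage from cylinders to $\Ga$-actions is that of \cite{KPZ,Pe}, and infinite transitivity comes from \cite{AFKKZ}. The lower bound extends to arbitrary varieties a result of Liendo \cite{Li} on affine ones; see also \cite{DF,Da}. The proof of Theorem~\ref{thm:brauer} adapts the approach of Hacon and McKernan to the Sarkisov program \cite{HM}. As in \cite{BLZ}, it is combined with Birkar's boundedness theorem, and as in \cite{CI}, the ramification of Brauer classes serves as a boundary. The ultraproduct argument in Lemma~\ref{lem:thin} is modeled on \cite{DK}.
\end{oss}

\begin{nota}
The following conventions are in force.
\begin{itemize}
\item The ground field $\kk$ is algebraically closed and has characteristic $0$. Varieties are irreducible, and a function field is a finitely generated extension of $\kk$.
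\item Subfields contain $\kk$. Valuations are discrete of rank one and trivial on $\kk$.
\item $\partial_v:\Br(K)\to H^1(\kappa(v),\QQ/\ZZ)$ is the residue at a valuation $v$, and $\Brnr(K)=\bigcap_v\ker\partial_v$. This group is a stable birational invariant. We refer to \cite{CTS} for standard facts on Brauer groups.
\end{itemize}
\end{nota}

\section{Varieties with enough cancellations}

\subsection{The set-up}
This section is devoted to the following theorem and its corollary.

\begin{teo}\label{thm:two}
Let $K$ be a function field with enough cancellations. Then $K(y_1,y_2)$ has an infinitely transitive model. This model can be taken to be the open $\SAut(V)$-orbit in a smooth affine variety $V$.
\end{teo}

\begin{cor}\label{cor:three}
Let $\pi_i:X\dashrightarrow S_i$ be dominant maps with $\bigcap_i\kk(S_i)=\kk$. Assume that the generic fiber of each $\pi_i$ is birational, over $\kk(S_i)$, to a homogeneous space of a connected linear algebraic group over $\kk(S_i)$. Then $\kk(X)(y_1,y_2,y_3)$ has an infinitely transitive model.
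\end{cor}

The homogeneous spaces need not have rational points. Thus the corollary applies to fibrations in conics, quadrics or Severi--Brauer varieties, and it covers \cite[Corollary 3.2]{BKK}.

We use two facts about an affine variety $V$ of dimension $\ge2$.
\begin{itemize}
\item[(A)] If every $\SAut(V)$-invariant rational function is constant, then $\SAut(V)$ has an open orbit and acts on it infinitely transitively \cite[Proposition 5.1 and Theorem 2.2]{AFKKZ}.
\item[(B)] If $f\in\kk[V]$ and $\{f\ne0\}\simeq Z\times\Af^1$, then $\kk(Z)$ is the field of invariants of a $\Ga$-action on $V$ (cf. \cite{KPZ}).
\end{itemize}
To see (B), let $x$ be the coordinate on $\Af^1$. The function $f$ is a unit on $Z\times\Af^1$, so it does not depend on $x$. Hence $f^m\,\partial/\partial x$ is locally nilpotent, and it preserves $\kk[V]$ for $m\gg0$.

\subsection{Construction of the model}
We may assume that $n=\trdeg K\ge1$. An intersection of cancellations is algebraically closed in $K$, and a strictly decreasing chain of such fields has strictly decreasing transcendence degrees. So there are finitely many cancellations $F_1,\dots,F_r$ with $\bigcap F_i=\kk$.

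Choose a smooth projective model $X$ of $K$ which has a morphism to a projective model of each $F_i$. The generic fibers are projective lines. Therefore $X$ contains open subsets
\[
U_i\simeq Y_i\times\Af^1,\qquad Y_i\text{ affine},\qquad \kk(Y_i)=F_i .
\]
Since $U_i$ is affine, its complement is a divisor $D_i$. Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$. Fix a very ample divisor $H$ such that all $H-D_i$ are base point free, and choose general triples of sections
\[
a\in H^0(X,H)^{\oplus3},\qquad b_i,\,b_i'\in H^0(X,H-D_i)^{\oplus3}.
\]
The line bundles are globally generated, and matrices of rank $\le1$ have codimension $2$ among $2\times3$ matrices. Hence:
\begin{enumerate}
\item each of the matrices with rows $(a,b_i)$ and $(a,b_i')$ has rank $2$ outside a subset of codimension $\ge2$ in $X$;
\item $\det(a,b_i,b_i')$ is not identically zero.
\end{enumerate}
Inside the total space of $\mathcal O(-H)^{\oplus3}$, put
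\[
V=\{(p,\xi)\;:\;\langle a(p),\xi\rangle=1\},\qquad \rho:V\to X,\quad \rho(p,\xi)=p.
\]
The map $\rho$ makes $V$ a Zariski locally trivial $\Af^2$-bundle over $X\setminus\{a=0\}$. So $V$ is a smooth model of $K(y_1,y_2)$. The complement of the zero section in $\mathcal O(-H)^{\oplus3}$ is the punctured affine cone over the Segre embedding of $X\times\PP^2$. The variety $V$ is the section of this cone by an affine hyperplane missing the vertex, so it is affine.

\subsection{Proof of Theorem~\ref{thm:two}}
Let $I\subseteq\kk(V)$ be the field of $\SAut(V)$-invariants. Consider the regular functions
\[
\ell_i=\langle\sigma_ib_i,\xi\rangle,\qquad \ell_i'=\langle\sigma_ib_i',\xi\rangle
\]
on $V$. We claim that $I\subseteq F_i(\ell_i)$.

By (1), the locus where $(a,b_i)$ drops rank has dimension at most $n-2$, so it does not dominate $Y_i$. Restrict to the generic fiber $\operatorname{Spec}F_i[x]$ of $U_i\to Y_i$ and trivialize $H$ there. Then $(a,\sigma_ib_i)$ becomes a $2\times3$ matrix over the principal ideal domain $F_i[x]$, of rank $2$ at every point. It can be completed to an invertible $3\times3$ matrix. Let $u$ be the function of $\xi$ given by the third row.

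The trivialization and the invertible matrix extend over $Y'\times\Af^1$, where $Y'=\{h\neq0\}$ for some non-zero $h\in\kk[Y_i]$. This gives
\[
\rho^{-1}(Y'\times\Af^1)\simeq Y'\times\Af^3,
\]
with coordinates $x,\ell_i,u$ on $\Af^3$. For $e\gg0$ the section $h\sigma_i^e$ is regular on $X$ and vanishes along $D_i$. So $f=h\ell_i^e$ is regular on $V$ and vanishes on $\rho^{-1}(D_i)$. Consequently
\[
\{f\ne0\}\simeq Y'\times(\Af^1\setminus\{0\})_{\ell_i}\times\Af^1_x\times\Af^1_u .
\]
Applying (B) to $x$ and to $u$, we get $I\subseteq F_i(\ell_i,u)\cap F_i(\ell_i,x)=F_i(\ell_i)$, as claimed.

In the same way $I\subseteq F_i(\ell_i')$. By (2), the functions $\ell_i,\ell_i'$ are coordinates on the generic fiber of $\rho$, so they are algebraically independent over $K$. Hence $I\subseteq F_i$ for every $i$, and $I=\kk$. By (A), the group $\SAut(V)$ acts infinitely transitively on an open orbit. Every $\Ga$-action on $V$ restricts to this orbit, which is therefore the required model. \qed

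\subsection{Proof of Corollary~\ref{cor:three}}
Put $K=\kk(X)$. By Theorem~\ref{thm:two} it suffices to show that $\core(K(z))=\kk$. Since $K$ is a cancellation of $K(z)$, this core lies in $K$.

Fix $i$, put $F=\kk(S_i)$, and write $K=F(P)$, where $P$ is homogeneous under a connected linear $F$-group $G$. In characteristic zero $G$ is unirational over $F$, so there is a dominant map $\phi:\Af^d_F\dashrightarrow G$. Let $f\in K\setminus F$. By transitivity, the rational function $f(\phi(u)p)$ on $\Af^d\times P$ depends on $u$. So does its restriction to a general line $u=u_0+zu_1$ defined over $F$. The map
\[
(z,p)\mapsto(z,\phi(u_0+zu_1)p)
\]
thus induces an automorphism $\gamma$ of $K(z)$ with $\gamma(f)\notin K$. In other words, $f$ does not lie in the cancellation $\gamma^{-1}(K)$. Hence $\core(K(z))\subseteq\kk(S_i)$ for all $i$. \qed

\subsection{A necessary condition}
For affine varieties the splitting below is known \cite{Li,Da}. Since an infinitely transitive model is not assumed to be affine or quasiaffine, an extra argument is required.

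\begin{prop}\label{prop:split}
An infinitely transitive variety $V$ is birational to $Z\times\Af^2$ for some unirational $Z$. In particular, $V$ is rational if $\dim V\le4$.
\end{prop}

\begin{proof}
Put $G=\SAut(V)$, $K=\kk(V)$ and $n=\dim V$. Being homogeneous, $V$ is smooth. It is also unirational. Indeed, fix $p\in V$ and choose $\Ga$-subgroups $G_1,\dots,G_m$ for which $\overline{G_1\cdots G_mp}$ has maximal dimension. This closure is $G$-invariant, so it equals $V$.

Take an open cylinder $Y\times\Af^1\subseteq V$ and write $F=\kk(Y)$, $K=F(x)$. Let $v=-\deg_x$. This is a valuation with residue field $F$. We claim that $gv$ is non-trivial on $F$ for some $g\in G$.

Suppose not. Let $\Sigma$ consist of $v$ and the valuations of all prime divisors of $V$. It contains every valuation trivial on $F$, that is, every closed point of $\PP^1_F$. Hence $\Sigma$ is $G$-stable, and $G$ acts on the quotient $C$ of the free abelian group on $\Sigma$ by the divisors of rational functions. Restriction to $\PP^1_F$ defines a homomorphism $\deg:C\to\ZZ$.

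This homomorphism is $G$-invariant. To see this, let $(g_t)_{t\in\kk}$ be a $\Ga$-subgroup. It acts trivially on $\Pic V$, because $\Pic(V\times\Af^1)=\Pic V$. If $v$ is a prime divisor of $V$, then $C=\Pic V$ and we are done. Otherwise $v$ is fixed by $G$, it has degree $1$, and $C/\ZZ v=\Pic V$. For $D\in C$ we then have $g_tD=D+\nu(t)v$, where $\nu:\kk\to\ZZ$ is additive. As $\kk$ is divisible, $\nu=0$.

Now let $D$ be the closure in $V$ of $Y\times\{0\}$, so that $\deg D=1$, and fix $y\in Y$. By $3$-transitivity, some translate $gD$ contains two points of $\{y\}\times\Af^1$ and misses a third. Its equation in the factorial ring $\mathcal O_{Y,y}[x]$ has degree at least $2$. So $\deg gD\ge2$, a contradiction which proves the claim.

Let $w=gv$ be non-trivial on $F$. Its residue field is isomorphic to $F$ and has transcendence degree $n-1$. The residue field of $w|_F$ has transcendence degree at most $n-2$. By the ruled residue theorem \cite{Ohm}, a non-algebraic residue extension for a valuation of $F(x)$ is a simple transcendental extension of a finite extension. Thus $F\simeq F'(x')$ and $K\simeq F'(x',x)$. The last assertion follows from the theorems of L\"uroth and Castelnuovo.
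\end{proof}

\section{Varieties with large Brauer group}

\subsection{The set-up}
We now turn to an obstruction.

\begin{teo}\label{thm:brauer}
For every $N$ there is a number $b(N)$ with the following property. If a function field $K$ has enough cancellations and $\trdeg K\le N$, then $|\Brnr(K)|\le b(N)$. In particular, this holds for the function field of any infinitely transitive variety of dimension $\le N$.
\end{teo}

Call an extension of function fields $K/F$ \emph{rationally connected} (r.c.) if $K$ is the function field of a smooth projective geometrically rationally connected variety over $F$. In this case $M/F$ is r.c. for every intermediate field $M$. A tower of r.c. extensions is r.c. by \cite{GHS}.

For $A\subseteq\Br(L)$ and $L\subseteq K$, let $A_K$ be the image of $A$ in $\Br(K)$. We say that a subgroup of $\Br(K)$ \emph{comes from} a subfield $F$ if it lies in the image of $\Br(F)$. A finite subgroup $A\subseteq\Br(L)$ is \emph{$\delta$-thin} if $|\partial_v(A)|\le\delta$ for every valuation $v$ of $L$. Subgroups of such an $A$ are $\delta$-thin, and so is $A_K$, by functoriality of residues.

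The plan is to connect any two r.c. fibrations by a chain of fibrations with bounded fibers. Up to bounded index, a thin group descends along each member of the chain.

\subsection{Critical divisors}
Let $W$ be a smooth projective model of $K$, and let $\Delta$ be a reduced simple normal crossing divisor on $W$, possibly zero. We need two results from \cite[Theorem 1.2, Corollaries 1.1.5 and 3.9.2]{BCHM}.
\begin{itemize}
\item[(M1)] A projective klt pair with big rational boundary and pseudo-effective log canonical divisor has a minimal model on which that divisor is semiample. The same holds over a base.
\item[(M2)] In the convex hull of finitely many ample $\QQ$-divisors, the divisors $H$ for which $K_W+\frac12\Delta+H$ is pseudo-effective form a rational polytope.
\end{itemize}
Call a divisor $D=K_W+\frac12\Delta+H$ \emph{critical} if $H$ is an ample $\QQ$-divisor and $D$ is pseudo-effective but not big. By (M1), such a $D$ is $\QQ$-linearly equivalent to an effective divisor. Let $F(D)\subseteq K$ be the field generated by ratios of sections of multiples of $D$. Then $\trdeg F(D)<\trdeg K$.

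\begin{lem}\label{lem:chain}
\textup{(i)} Let $p:W\to S$ be a surjective morphism to a projective variety. Assume that $K/\kk(S)$ is r.c. and non-trivial, and that no component of $\Delta$ dominates $S$. Then $\kk(S)\subseteq F(D)$ for some critical $D$.

\textup{(ii)} Any two critical divisors are the ends of a sequence of critical divisors $D_0,\dots,D_m$ in which, for each $j$, one of the fields $F(D_j)$, $F(D_{j+1})$ contains the other.
\end{lem}

\begin{proof}
(i) Fix an ample divisor $H$. The geometric generic fiber $W_\eta$ is uniruled and does not meet $\Delta$. So the least $\tau$ for which $K_{W_\eta}+\tau H|_{W_\eta}$ is pseudo-effective is positive. It is rational by (M2). This divisor is not big, and by (M1) a multiple of it has a non-zero section.

Hence $p_*\mathcal O(m(K_W+\frac12\Delta+\tau H))$ has positive rank for some $m>0$. It has a non-zero section after twisting by $mM$, where $M$ is a sufficiently ample divisor on $S$. Put
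\[
D=K_W+\tfrac12\Delta+(\tau H+2p^*M).
\]
Then $D-p^*M$ is $\QQ$-effective, and $D$ is not big because $D|_{W_\eta}$ is not. So $D$ is critical and $\kk(S)\subseteq F(D)$.

(ii) Let $H_1,H_2$ be the ample parts of the two divisors, and put $D(a,b)=K_W+\frac12\Delta+aH_1+bH_2$. The set
\[
E=\{(a,b)\;:\;a,b\ge0,\ a+b\le1,\ D(a,b)\text{ is pseudo-effective}\}
\]
is compact and convex. It contains $(1,0)$ and $(0,1)$. It contains no other point of the axes, since $D(1,0)$ and $D(0,1)$ are not big. In particular $E$ avoids a neighborhood of the origin, so it is a rational polytope by (M2).

On each ray from the origin in the first quadrant, take the first point of $E$. These points form a broken line from $(1,0)$ to $(0,1)$ with rational vertices. Bigness is an open condition, so none of them gives a big divisor. Thus the vertices and the midpoints of the edges give critical divisors. If $D',D''$ correspond to adjacent vertices, then both are $\QQ$-effective, so $F(D')$ and $F(D'')$ lie in $F(\frac12D'+\frac12D'')$. Listing the vertices and midpoints in order proves (ii).
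\end{proof}

\begin{lem}\label{lem:family}
For every $N$ there are an integer $e$ and a smooth projective morphism $\mathcal P\to T$ of schemes of finite type over $\kk$, with rationally connected geometric fibers, such that the following holds. If $\dim W\le N$, $D$ is critical and $F=F(D)$, then $K\simeq F(\mathcal P_t)$ over $F$ for some $t\in T(F)$. Moreover, all but at most $e$ prime divisors of $\mathcal P_t$ correspond to prime divisors of $W\setminus\Delta$. In particular, $K/F(D)$ is r.c.
\end{lem}

\begin{proof}
Replace $H$ by $\frac1m$ times a general member of $|mH|$, for $m$ large and divisible. Then $\Theta=\frac12\Delta+H$ has simple normal crossings and coefficients $\le\frac12$. So $(W,\Theta)$ is $\frac12$-lc, that is, all its log discrepancies are $\ge\frac12$.

By (M1) there is a minimal model $(W',\Theta')$, again $\frac12$-lc, and a contraction $W'\to Z$ with $\kk(Z)=F$, such that $K_{W'}+\Theta'$ is $\QQ$-linearly equivalent to a pullback from $Z$. The divisor $\Theta'$ is big. Let $W''$ be the log canonical model over $Z$ of the klt pair $(W',(1+\varepsilon)\Theta')$, for a small rational $\varepsilon>0$. The map $W\dashrightarrow W''$ is birational and extracts no divisor.

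The divisor $K_{W''}+\Theta''$ is a pullback of the same class on $Z$. So $(W'',\Theta'')$ is crepant to $(W',\Theta')$, and $-K_{W''}$ is $\QQ$-Cartier and ample over $Z$. Therefore the generic fiber $P_0$ of $W''\to Z$ is geometrically a $\frac12$-lc Fano variety, of some dimension $d\le N$. It is geometrically rationally connected by \cite{Zh}. Since $\Delta\le2\Theta$, the transform $\Delta_0$ of $\Delta$ on $P_0$ satisfies
\[
\Delta_0\cdot(-K_{P_0})^{d-1}\le2(-K_{P_0})^d .
\]

By \cite[Theorem 1.1]{Bi}, the $\frac12$-lc Fano varieties of dimension $\le N$ form a bounded family. Hence a fixed multiple of $-K_{P_0}$ is very ample of bounded degree. It defines, over $F$, an embedding into a projective space of bounded dimension, in which $P_0$ and $\Delta_0$ have bounded degree. Both are reduced and equidimensional, so only finitely many Hilbert polynomials occur. Thus $(P_0,\Delta_0)$ is the fiber, at an $F$-point, of a fixed family of pairs over a base of finite type over $\kk$.

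By resolution of singularities and Noetherian induction, the base can be stratified so that over each stratum the family has a simultaneous projective resolution which is an isomorphism over a fiberwise dense open set. No finite base change is needed. Let $T$ be the disjoint union of the strata with rationally connected fibers, and let $\mathcal P$ be the resolved family. Each fiber has boundedly many prime divisors lying outside that open set or over $\Delta_0$. Every other prime divisor corresponds to one of $W\setminus\Delta$.
\end{proof}

\subsection{Brauer classes along bounded fibrations}

\begin{lem}\label{lem:descent}
There is $c=c(N)$ such that, whenever $\dim W\le N$ and $D$ is critical:
\begin{itemize}
\item[(i)] the kernel of $\Br(F(D))\to\Br(K)$ has order $\le c$;
\item[(ii)] a $\delta$-thin group $A\subseteq\Br(K)$ with no residues along the prime divisors of $W\setminus\Delta$ has a subgroup of index $\le c\delta^e$ which comes from $F(D)$.
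\end{itemize}
\end{lem}

\begin{proof}
Let $F=F(D)$ and $P=\mathcal P_t$ be as in Lemma~\ref{lem:family}, and let $\bar P=P_{\bar F}$. Since $\bar P$ is rationally connected, $\Pic\bar P$ is a lattice of rank $b_2(\bar P)$, and $\Br\bar P$ is isomorphic to the torsion of the third integral cohomology group. The rank and the torsion take finitely many values in the family $\mathcal P\to T$. Consider the exact sequence
\[
(\Pic\bar P)^{\operatorname{Gal}(\bar F/F)}\to\Br F\to\ker(\Br P\to\Br\bar P)\to H^1(F,\Pic\bar P).
\]
The last group has bounded order, because each $GL_m(\ZZ)$ has finitely many conjugacy classes of finite subgroups. The kernel of $\Br F\to\Br P$ has at most $b_2(\bar P)$ generators. It is killed by the degree of $P$ in a fixed projective embedding of the family. So both the kernel and the cokernel of $\Br F\to\Br P$ have order at most some $c(N)$.

As $\Br P\subseteq\Br K$, this proves (i). In (ii), the group $A$ has residues along at most $e$ prime divisors of $P$. By purity, $A\cap\Br P$ has index $\le\delta^e$ in $A$, and the bound on the cokernel finishes the proof.
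\end{proof}

\begin{lem}\label{lem:thin}
There is $\delta=\delta(N)$ such that the following holds. If $K/L$ is r.c. and $\trdeg K\le N$, then every finite subgroup $A\subseteq\Br(L)$ with $A_K\subseteq\Brnr(K)$ is $\delta$-thin.
\end{lem}

\begin{proof}
\emph{Step 1. There is a number $q$ such that, for every field $\kappa\supseteq\kk$, every point of $T(\kappa((\pi)))$ lifts to $\mathcal P(\kappa'((\pi)))$ for some extension $\kappa'/\kappa$ of degree $\le q$.}

Otherwise there is a counterexample $(\kappa_q,t_q)$ for each $q$. Let $M$ be a non-principal ultraproduct of the fields $\kappa_q((\pi))$, and let $t\in T(M)$ be the point defined by the $t_q$. The field $M$ is henselian. Its value group is an ultrapower $\ZZ^*$ of $\ZZ$, and the ultraproduct $\kappa^*\subset M$ of the $\kappa_q$ maps isomorphically onto its residue field. The maximal unramified extension $M'=M\otimes_{\kappa^*}\overline{\kappa^*}$ is henselian and contains $\kk((\pi))$.

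The Ax--Kochen--Ershov theorem \cite[\S4.6]{PD} says that an extension of henselian valued fields of residue characteristic $0$ is elementary if the extensions of residue fields and of value groups are. This applies to $\kk((\pi))\subset M'$, since $\kk\subseteq\overline{\kappa^*}$ and $\ZZ\subset\ZZ^*$ are elementary.

Every smooth projective rationally connected variety over $\kk((\pi))$ has a rational point (\cite{GHS}, \cite[Th\'eor\`eme 7.5]{CT}). So $\mathcal P\to T$ is surjective on $\kk((\pi))$-points. This is a first order statement with parameters in $\kk$, hence it also holds for $M'$-points. Thus $t$ lifts over $M[z]/(f)$ for some monic irreducible $f\in\kappa^*[z]$. By \L o\'s's theorem, for infinitely many $q$ the point $t_q$ lifts over $\kappa_q'((\pi))$ with $[\kappa_q':\kappa_q]=\deg f$. This is a contradiction.

\emph{Step 2. Every $\kk$-embedding $L\to\kappa((\pi))$ extends to an embedding $K\to\kappa'((\pi))$ with $[\kappa':\kappa]\le q^N$.}

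Apply Lemma~\ref{lem:chain}(i) repeatedly, with $\Delta=0$. By Lemma~\ref{lem:family}, this splits $K/L$ into at most $N$ extensions of the form $F(\mathcal P_t)/F$. It suffices to treat one of them, with the bound $q$.

Given $F\to\kappa((\pi))$, Step 1 provides a point of the smooth variety $\mathcal P_t$ over $\kappa'((\pi))$. Choose \'etale coordinates near it, defined over $F$. By the implicit function theorem, their values on $\kappa'((\pi))$-points fill an open polydisc. The field $\kappa'((\pi))$ has infinite transcendence degree over $\kk$ and is generated by any open disc. So the values can be chosen algebraically independent over $F$. The resulting point lies over the generic point of $\mathcal P_t$ and gives the embedding.

\emph{Step 3.} Let $v$ be a valuation of $L$, with completion $\kappa((\pi))$, where $\kk\subseteq\kappa$. Step 2 gives a valuation of $K$ over $v$ with ramification index $1$ and residue field inside $\kappa'$. Since $A_K$ is unramified, $\partial_v(A)$ lies in the kernel of $H^1(\kappa,\QQ/\ZZ)\to H^1(\kappa',\QQ/\ZZ)$. This kernel has order at most $[\kappa':\kappa]$, so we may take $\delta=q^N$.
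\end{proof}

\subsection{Rigidity of the base}

\begin{prop}\label{prop:rigid}
For all $N$ and $\delta$ there is $R=R(N,\delta)\geq1$ with the following property. Let $\trdeg K\le N$, let $K/L$ and $K/F$ be r.c., and let $A\subseteq\Br(L)$ be $\delta$-thin. Assume that
\begin{itemize}
\item[(a)] $A_K$ comes from $F$;
\item[(b)] no subgroup of index $\le R$ in $A$ comes from a subfield $L'\subsetneq L$ with $L/L'$ r.c.
\end{itemize}
Then $L\subseteq F$.
\end{prop}

\begin{proof}
Put $R(0,\delta)=1$ and $R(N,\delta)=c^2\delta^eR(N-1,\delta)$, where $c$ and $e$ are the constants for dimension $N$. We argue by induction on $N$. If $K=F$ there is nothing to prove. If $K=L$, then (a) and (b) force $F=L$. So we may assume that both extensions are non-trivial.

Choose a smooth projective model $W$ of $K$ with morphisms to projective models of $L$ and $F$. Let $\Delta$ be the union of the prime divisors along which $A_K$ has a non-zero residue. By purity, the ramification on any higher model lies over $\Delta$. After a log resolution we may therefore assume that $\Delta$ has simple normal crossings. A class coming from a subfield has no residue at a valuation trivial on that subfield. So no component of $\Delta$ dominates either base.

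By Lemma~\ref{lem:chain}, there are critical divisors $D_0,\dots,D_m$ whose fields $M_j=F(D_j)$ satisfy $L\subseteq M_0$ and $F\subseteq M_m$, with consecutive fields comparable by inclusion. Put $M_{m+1}=F$. Each $K/M_j$ is r.c. We show that $L\subseteq M_j$ implies $L\subseteq M_{j+1}$ for $0\le j\le m$. Only the case $M_{j+1}\subseteq M_j$ needs an argument.

There is a subgroup $A'\subseteq A$ of index $\le c\delta^e$ such that $A'_K$ comes from $M_{j+1}$. This follows from Lemma~\ref{lem:descent}(ii) if $j<m$, and from (a) if $j=m$. Consider the homomorphism
\[
A'\longrightarrow\operatorname{coker}\bigl(\Br(M_{j+1})\to\Br(M_j)\bigr).
\]
Every element of its image is represented by a class in $\ker(\Br(M_j)\to\Br(K))$. By Lemma~\ref{lem:descent}(i), the image has order $\le c$. So the kernel $A''$ has index $\le c^2\delta^e$ in $A$, and $A''_{M_j}$ comes from $M_{j+1}$.

Now $\trdeg M_j\le N-1$, and the extensions $M_j/L$ and $M_j/M_{j+1}$ are r.c. The group $A''$ is $\delta$-thin and satisfies (b) with the constant $R(N-1,\delta)$. The induction hypothesis, applied to $M_j$, gives $L\subseteq M_{j+1}$.
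\end{proof}

\subsection{Proof of Theorem~\ref{thm:brauer}}
Put $\delta=\delta(N)$ and $R=R(N,\delta)$. Since $\Brnr(K)$ is a torsion group, it suffices to show that every finite subgroup $A_0$ of it has order $\le R^N$.

Starting from $L_0=K$, we construct fields $L_0\supsetneq L_1\supsetneq\cdots$ with $K/L_j$ r.c., and finite groups $A_j\subseteq\Br(L_j)$ such that $(A_j)_K$ is a subgroup of index $\le R^j$ in $A_0$. Suppose that $L_j\neq\kk$. Since $\core(K)=\kk$, some cancellation $F$ of $K$ does not contain $L_j$. The group $(A_j)_K$ is unramified, so it lies in $\Br(\PP^1_F)=\Br(F)$. By Lemma~\ref{lem:thin}, the group $A_j$ is $\delta$-thin.

Hence condition (b) of Proposition~\ref{prop:rigid} fails. A subgroup of index $\le R$ in $A_j$ comes from a subfield $L_{j+1}\subsetneq L_j$ with $L_j/L_{j+1}$ r.c. Let $A_{j+1}$ be generated by one lift of each element of this subgroup. It is finite, and $K/L_{j+1}$ is r.c.

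The transcendence degree drops at each step, so $L_j=\kk$ for some $j\le N$. Then $A_j=0$, and $|A_0|\le R^N$. The last assertion of the theorem follows from Example~\ref{ex:basic}(a). \qed

\section{Examples}

\subsection{Quartic double solids}
Let $X\to\PP^3$ be the double solid of Artin and Mumford \cite{AM}. It is branched along a quartic whose singularities are ten nodes, and $\Brnr(\kk(X))\ne0$.

\begin{prop}\label{prop:AM}
Some smooth projective model of $X\times\PP^1$ satisfies the hypothesis of Example~\ref{ex:basic}\textup{(b)}. Nevertheless, $X\times\PP^1$ has no infinitely transitive model.
\end{prop}

\begin{proof}
The nodes are not collinear, since a line through four of them would be singular. Choose three non-collinear nodes. Projection from each of them gives a map $X\dashrightarrow\PP^2$ whose generic fiber is birational to a conic. At a general point of $X$, the tangent lines to the three fibers span the tangent space.

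For each of these maps, consider the main component of $X\times_{\PP^2}X$, as in \cite[Lemma 3.1]{BKK}. Both of its projections to $X$ are conic fibrations having the diagonal as a section. The first identifies it birationally, over $X$, with $X\times\PP^1$. The second then becomes a $\PP^1$-fibration on $X\times\PP^1$ with a rational section, whose fibers map birationally onto the given conics. These three fibrations and the projection $X\times\PP^1\to X$ have independent tangent directions. It remains to resolve their indeterminacies.

The fourfold $X\times\PP^1$ is not rational, so the second assertion follows from Proposition~\ref{prop:split}.
\end{proof}

\subsection{Conic bundles}
Fix distinct $\lambda_1,\dots,\lambda_{2r}\in\kk\setminus\{\pm2\}$. Let $X_r\subset\Af^5$ be the threefold
\[
w^2=s(s^2+ts+1),\qquad x^2-sy^2=\prod_{j=1}^{2r}(t-\lambda_j).
\]
The computation of its Brauer classes follows the method of \cite{AM}.

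\begin{prop}\label{prop:Xr}
The threefold $X_r$ is unirational, and $|\Brnr(\kk(X_r))|\ge2^{r-1}$. Consequently, if $2^{r-1}>b(N)$, then $X_r$ is not stably birational to any infinitely transitive variety of dimension $\le N$.
\end{prop}

\begin{proof}
The first equation is linear in $t$ and defines a surface $B$ with function field $L=\kk(s,w)$. The second defines a conic over $L$, with function field $K=\kk(X_r)$. This conic splits over the rational field $L(\sqrt s)=\kk(\sqrt s,w)$, so $X_r$ is unirational.

Consider the quaternion classes
\[
\alpha_i=(s,g_i)\in\Br(L),\qquad g_i=\frac{t-\lambda_{2i-1}}{t-\lambda_{2i}},\qquad 1\le i\le r .
\]
The curve $\{t=\lambda_{2i}\}\subset B$ is smooth of genus one. On it $s$ is a function of degree $2$, hence not a square. So $\alpha_i$ has a non-zero residue along this curve, while the other classes have none. The $\alpha_i$ are therefore independent over $\ZZ/2$. The class of the conic is $\sum\alpha_i$, and it generates the kernel of $\Br(L)\to\Br(K)$. Thus the $\alpha_i$ span a subgroup of order $2^{r-1}$ in $\Br(K)$.

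We check that this subgroup is unramified. Let $v$ be a valuation of $K$. If $v(t)<0$, then every $g_i$ is a unit congruent to $1$, and all residues vanish. Suppose that $v(t)\ge0$. The first equation gives $2v(w)=v(s)$ if $v(s)>0$, and $2v(w)=3v(s)$ if $v(s)<0$. So $v(s)$ is even, and $\partial_v\alpha_i=0$ whenever $v(g_i)=0$. This covers all indices $i$ except possibly one. Since $\sum\alpha_i=0$ in $\Br(K)$, the remaining residue vanishes too.

The last assertion follows from Theorem~\ref{thm:brauer}.
\end{proof}

\begin{oss}
By Example~\ref{ex:basic}(a), the same conclusion holds for all varieties of dimension $\le N$ on which $\SAut$ has a dense orbit. If Conjecture~\ref{conj} is true for the threefolds $X_r$, then the number of variables it requires tends to infinity with $r$.
\end{oss}

\end{document}
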